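\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\calR}{\mathcal R}
\newcommand{\g}{\mathfrak g}
\newcommand{\G}{\Gamma}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Branched subfoliations]{Branched subfoliations and the dimension of the leafwise reduced cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

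\begin{document}

\begin{abstract}
\'Alvarez L\'opez and Hector gave a sufficient condition, in terms of intersection numbers of subfoliations, for the leafwise reduced cohomology to be of infinite dimension, and asked whether it is necessary. We prove that it becomes necessary and sufficient, for every oriented foliation and every degree, when the subfoliations are allowed to branch. Without branching, necessity fails on closed manifolds in every positive codimension and in all degrees except the two extreme ones.
\end{abstract}

\maketitle

\section{Introduction}

Let $\calF$ be a smooth foliation of dimension $p$ and codimension $q$ on a manifold $M$. The forms along the leaves that vary smoothly on $M$ make up a complex $(\Omega^\cdot(\calF),d)$. Its cohomology $H^\cdot(\calF)$ need not be Hausdorff, and the largest Hausdorff quotient $\calH^\cdot(\calF)$ is the \emph{leafwise reduced cohomology}. A subscript $c$ will indicate compact supports.

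These spaces can be of infinite dimension even if $M$ is closed and the leaves are dense. In top degree they are understood: the dual of $H^p_c(\calF)$ is the space of holonomy invariant transverse distributions \cite{H80}. In the other degrees, there is a leafwise Hodge theory for Riemannian foliations \cite{AK1}, a sufficient condition for infinite dimension of Lie foliations in terms of a measured Euler characteristic \cite{AK2}, and computations for some homogeneous foliations, as in \cite{MT}.

The problem of characterizing finite dimension geometrically was posed by \'Alvarez L\'opez and Hector \cite{AH}. Their main theorem \cite[Theorem~2.2]{AH} uses two immersed subfoliations of an oriented foliation, of dimensions $p-k$ and $k$. The first carries compactly supported basic functions $f_m$, and the second carries invariant transverse distributions $D_n$. If the resulting intersection numbers are non-zero exactly when $m=n$, then $\dim\calH^k_c(\calF)=\infty$. They left two questions open. Does this condition characterize infinite dimension \cite[\S1]{AH}? And do the intersection numbers of a subfoliation determine its dual class \cite[\S3]{AH}? We show that both answers are negative as the questions stand, and that both become affirmative if one requires the objects to be sums of subfoliations only \emph{locally}.

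To see what this change means, suspend an action of the fundamental group of a surface $B$ on a closed manifold $T$. An immersed loop in $B$, with a function on $T$ invariant by its monodromy, gives a subfoliation with coefficients. More generally, take an oriented train track in $B$, and attach a function on $T$ to each branch so that the incoming and outgoing sums agree at every switch. Locally this is still a sum of smooth arcs with coefficients. A track with real weights is also globally a sum of weighted loops. Here that may fail, because a function need not split into pieces invariant by the monodromies.

Our first main result says that these \emph{branched subfoliations} detect everything: {\em for any oriented foliation, $\dim\calH^k_c(\calF)$ is the rank of the intersection pairing between branched subfoliations of dimensions $p-k$ and $k$}. It follows from a realization theorem in the spirit of Thom \cite{Th}. Every class, and every continuous functional on classes, is given by a branched subfoliation, which can be put in general position in all the leaves at once. The remaining results show that branching is needed on each side of the pairing. In particular, they determine the triples $(p,q,k)$, $q\ge1$, for which the converse of \cite[Theorem~2.2]{AH} holds.

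Branched submanifolds with constant weights, and their construction from multivalued sections, come from symplectic topology \cite{CMS,McD}. Our definition and the perturbation argument of Section~\ref{sec:real} adapt these ideas to weights that vary from leaf to leaf. Representing classes by multivalued maps goes back to Dold and Thom \cite{DT}. A different geometric realization of ordinary real homology, by measured solenoids, is given in \cite{MP}.

\section{Main results}\label{sec:main}

Manifolds are smooth, Hausdorff and second countable, the leaves of $\calF$ are oriented, and $\Omega_c^\cdot(\calF)$ has its usual inductive limit topology. Foliation charts are written $(x,t)\in\R^p\times\R^q$, with plaques $P_t$. Let $\calB$ be the sheaf of smooth basic functions, and $\calB'$ the sheaf of invariant transverse distributions. In a chart, their sections are functions $f(t)$ and distributions $D(t)$.

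We need two complexes of leafwise currents. Let $\calE^r$ be the sheaf of generalized leafwise $r$-forms that are given in charts by smooth maps $t\mapsto u_t$ into the currents of degree $r$ on $\R^p$. Let $\calD^r$ be the sheaf $U\mapsto\Omega_c^{p-r}(\calF|_U)'$. Local sections $D$ of $\calB'$ and $u$ of $\calE^r$ have a product in $\calD^r$:
$$(Du)(\omega)=D\Big(t\mapsto\int_{P_t}\omega\wedge u_t\Big)\;.$$
The differential of $\calD^\cdot$ is the transpose of $d$, with the sign that gives $d(Du)=D\,du$.

A \emph{sheet} of dimension $j$ in an open set $U$ is a closed submanifold $S\subset U$ of codimension $p-j$, transverse to $\calF$, together with an orientation of the $j$-dimensional foliation $\calF|_S$. Integration over the sets $S\cap P_t$ defines a closed element $\delta_S\in\calE^{p-j}(U)$.

\begin{defn}
A \emph{branched subfoliation} of dimension $j$ with \emph{smooth coefficients} is a global section of $\calE^{p-j}$ that can be presented, near each point, as a finite sum $\sum f_l\,\delta_{S_l}$, with $f_l$ in $\calB$ and $S_l$ sheets of dimension $j$. One with \emph{distributional coefficients} is a global section of $\calD^{p-j}$ that can be presented, near each point, as a finite sum $\sum D_l\,\delta_{S_l}$, with $D_l$ in $\calB'$.
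\end{defn}

Given $0\le k\le p$, the letter $Z$ will denote a compactly supported branched subfoliation of dimension $p-k$ with smooth coefficients. The letter $W$ will denote one of dimension $k$ with distributional coefficients and arbitrary support. Both are closed currents. So $W$ is a continuous functional on $\calH^k_c(\calF)$, and $Z$ has a class $[Z]\in H^k_c(\calF)$ (see Section~\ref{sec:dual}).

We call $Z$ and $W$ \emph{transverse} if, near each point, they have presentations $\sum f_l\delta_{S_l}$ and $\sum D_m\delta_{S'_m}$ such that
$$T\calF=T(\calF|_{S_l})\oplus T(\calF|_{S'_m})\quad\text{along every }S_l\cap S'_m\;.$$
Let $\varepsilon=\pm1$ compare the orientations of the two sides. Each $S_l\cap S'_m$ is a transversal of $\calF$, so it carries the distribution $\varepsilon f_lD_m$. By Proposition~\ref{prop:pairing}, the sum of these distributions does not depend on the presentations. It therefore defines a compactly supported distribution $Z\cdot W$ on $M$.

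\begin{defn}
The \emph{intersection number} of transverse $Z$ and $W$ is $\langle Z,W\rangle=(Z\cdot W)(1)$.
\end{defn}

The objects of \cite{AH} are the following special cases, which we call \emph{unbranched}:
\begin{itemize}
\item $Z=\iota_{1*}f$. Here $\iota_1:M_1\to M$ is an immersion transverse to $\calF$, the foliation $\calF_1=\iota_1^*\calF$ is oriented, and $f$ is a compactly supported basic function of $\calF_1$.
\item $W=\iota_{2*}D$. Here $\iota_2:(M_2,\calF_2)\to(M,\calF)$ is a foliated immersion that is injective on the fibers of the normal bundles, $\calF_2$ is oriented, and $D$ is an invariant transverse distribution of $\calF_2$ such that $\iota_2$ is proper on $\supp D$.
\end{itemize}
Indeed, by properness, only finitely many embedded pieces contribute near a given point. If the codimension of $\calF_2$ is less than $q$, each piece extends to a sheet by extending its local parametrization in the variable $t$. For such objects, transversality in the sense of \cite{AH} implies ours, and the intersection number is that of \cite[Definition~2.1]{AH}. Thus the first main theorem contains \cite[Theorem~2.2]{AH}.

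\begin{thm}\label{thm:main}
Let $\calF$ be an oriented foliation of dimension $p$ on any manifold, let $0\le k\le p$, and let $n$ be a positive integer or $\infty$. Then $\dim\calH^k_c(\calF)\ge n$ if and only if there are branched subfoliations $Z_i$ and $W_j$, $0\le i,j<n$, such that every $Z_i$ is transverse to every $W_j$, and $\langle Z_i,W_j\rangle\ne0$ exactly when $i=j$.
\end{thm}

The necessity comes from the following realization theorem.

\begin{thm}\label{thm:real}
Let $\calF$ and $k$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item[(i)] Every class in $H^k_c(\calF)$ equals $[Z]$ for some $Z$, which can be chosen transverse to finitely many given $W_j$.
\item[(ii)] Every continuous functional on $\calH^k_c(\calF)$ is given by some $W$, which can be chosen transverse to finitely many given $Z_i$.
\end{enumerate}
In particular, the reduced class of any $Z$ is determined by its intersection numbers with the $W$ transverse to it.
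\end{thm}

Next, the first subfoliation cannot be taken unbranched.

\begin{thm}\label{thm:proj}
For all $q\ge1$ and $0<k<p$, there is an oriented real analytic foliation $\calF$ of dimension $p$ and codimension $q$ on a closed manifold such that $\dim\calH^k(\calF)=\infty$, while every unbranched $Z$ has zero class in $\calH^k(\calF)$. For $q=1$ the leaves are dense, and the hypotheses of \cite[Theorem~2.2]{AH} hold in no degree.
\end{thm}

\begin{cor}\label{cor:converse}
Let $q\ge1$ and $0\le k\le p$. The converse of \cite[Theorem~2.2]{AH} holds in degree $k$ for all oriented foliations of dimension $p$ and codimension $q$ if and only if $k=0$ or $k=p$.
\end{cor}

Nor can the second subfoliation be taken unbranched, even for Riemannian foliations.

\begin{thm}\label{thm:Lie}
There are oriented Lie $\mathfrak{su}(2)$-foliations of dimension $p$, with dense leaves on closed manifolds, with the following properties.
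\begin{enumerate}
\item[(i)] Given $0<k<p$, there is one for which all unbranched $W$ vanish on a common infinite dimensional subspace of $\calH^k(\calF)$.
\item[(ii)] Given $2\le k\le p-2$, there is one for which that subspace has, moreover, finite codimension.
\end{enumerate}
\end{thm}

By (i), the identity in \cite[Proposition~3.1]{AH} does not determine the class that appears in it. By (ii), the converse of \cite[Theorem~2.2]{AH} fails among Lie foliations with dense leaves. We do not decide whether it fails within that class for $k=1$ or $k=p-1$.

\section{Intersection numbers and leafwise duality}\label{sec:dual}

The homotopy operator that computes $H_c^\cdot(\R^p)$ \cite[\S4]{BT} acts continuously on the compactly supported leafwise forms of a chart, with $t$ as a parameter. Its transpose gives the Poincar\'e lemma for $\calE^\cdot$ and $\calD^\cdot$. So $\Omega^\cdot$ and $\calE^\cdot$ are fine resolutions of $\calB$, and $\calD^\cdot$ is a fine resolution of $\calB'$. In particular, the inclusion $\Omega_c^\cdot(\calF)\subset\calE_c^\cdot(M)$ is an isomorphism in cohomology. This defines $[Z]$.

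We obtain smooth representatives of $[Z]$ by de~Rham's regularization \cite{dR}, performed along the leaves. Take compactly supported leafwise vector fields $X_1,\dots,X_n$ that span $T\calF$ near $\supp Z$. For $v\in\R^n$, let $\phi_v$ be the time one map of $X_v=\sum v_iX_i$. Fix $\kappa\in C_c^\infty(\R^n)$ of integral one, and put
\begin{equation}\label{e:reg}
Z_\epsilon=\int\phi_{\epsilon v}^*Z\;\kappa(v)\,dv\;.
\end{equation}
Locally $\delta_S=g^*\delta$, where $g$ is a map to $\R^k$ that is a submersion on the plaques, and $\delta$ is the Dirac $k$-current at the origin. For small $\epsilon$, the maps $v\mapsto g(\phi_{\epsilon v}(x))$ are submersions, so $Z_\epsilon$ is smooth. It represents $[Z]$ because
$$\phi_v^*Z-Z=d\int_0^1\phi_{\tau v}^*\,i_{X_v}Z\,d\tau\quad\text{in }\calE_c^\cdot(M)\;.$$

\begin{prop}\label{prop:pairing}
If $Z$ and $W$ are transverse, then $Z\cdot W$ is independent of the presentations, and $\langle Z,W\rangle=W([Z])$.
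\end{prop}

\begin{proof}
Let $\chi$ be a test function supported in a chart where transverse presentations are given. For small $\epsilon$,
$$W(\chi Z_\epsilon)=\sum_{l,m}D_m\Big(t\mapsto f_l(t)\int I_{lm}(t,\epsilon v)\,\kappa(v)\,dv\Big)\;,$$
where $I_{lm}(t,v)$ is the sum of the values of $\chi$, with the intersection signs, at the points of $\phi_v^{-1}(S_l)\cap S'_m\cap P_t$. By transversality and the implicit function theorem, $I_{lm}$ is smooth for $v$ near $0$, and its support in $t$ stays in a compact set. Hence $W(\chi Z_\epsilon)$ converges, as $\epsilon\to0$, to the value at $\chi$ of the sum that defines $Z\cdot W$. This proves the independence. By a partition of unity we also get $W(Z_\epsilon)\to\langle Z,W\rangle$, and $W(Z_\epsilon)=W([Z])$ for all small $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given such $Z_i$ and $W_j$, the reduced classes of the $Z_i$ are linearly independent by Proposition~\ref{prop:pairing}.

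Conversely, suppose $\dim\calH_c^k(\calF)\ge n$. Continuous functionals separate the points of this space, so there are classes $\zeta_i$ and continuous functionals $\ell_j$, $0\le i,j<n$, with $\ell_j(\zeta_i)=\delta_{ij}$. To find them, take $\zeta_i\ne0$ in the kernel of the preceding functionals, take $\ell_i$ with $\ell_i(\zeta_i)=1$, and subtract from $\ell_i$ a suitable combination of the preceding functionals. Now realize $\zeta_0,\ell_0,\zeta_1,\ell_1,\dots$ in this order by Theorem~\ref{thm:real}, each transversely to the objects of the other kind already chosen. Proposition~\ref{prop:pairing} gives $\langle Z_i,W_j\rangle=\delta_{ij}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:converse}]
For $0<k<p$, the converse fails by Theorem~\ref{thm:proj} and Proposition~\ref{prop:pairing}. Let $T$ be a complete transversal, foliated by points. For $k=p$, take $M_1=T$ and $\calF_2=\calF$. Every class comes from some $f\in C_c^\infty(T)$, and the functionals are the invariant distributions \cite{H80}. For $k=0$, take $\calF_1=\calF$ and $M_2=T$. The classes are the compactly supported basic functions, and they are separated by finite combinations of Dirac masses on $T$. In both cases transversality is automatic, and we choose $\zeta_i$ and $\ell_j$ as above.
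\end{proof}

\section{Realization by branched subfoliations}\label{sec:real}

Here we prove Theorem~\ref{thm:real}. Its two parts are treated together, so let $\calA$ be either $\calB$ or $\calB'$. Fix $r\ge1$, and let $\theta$ be the standard volume form of $\T^r=\R^r/\Z^r$.

\subsection{Multivalued maps to a torus}

Let $\mathcal C$ be the sheaf of smooth maps from $M$ to $\T^r$. A \emph{multivalued map} is a global section $s$ of the sheaf $\calA\otimes\Z[\mathcal C]$. Thus $s$ is locally a finite formal sum $\sum a_l[g_l]$, and its germ at $x$ lies in $\bigoplus_{g\in\mathcal C_x}\calA_x$. The germs $g$ with non-zero coefficient are the \emph{branches} of $s$ at $x$. For a form $\beta$ on $\T^r$, the local sums $\sum a_l\,g_l^*\beta$, with $g_l^*\beta$ restricted to the leaves, define a global section $s^*\beta$ of $\calE^\cdot$ or $\calD^\cdot$. We have $d\,s^*\beta=s^*d\beta$.

\begin{lem}\label{lem:multi}
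Every class in $H^r(M;\calA)$ is represented by $s^*\theta$ for some multivalued map $s$. The same holds for $H_c^r(M;\calA)$, with $s$ compactly supported.
\end{lem}

\begin{proof}
Represent the class by a \v Cech cocycle $a$ of a locally finite cover $U_1,U_2,\dots$, compactly supported in the second case \cite[II.5.10]{Go}. Let $(\eta_j)$ be a subordinate partition of unity. Apply $r$ times the \v Cech homotopy $c\mapsto\sum_j\eta_jc_{j\cdots}$, each time followed by $d$ \cite[\S9]{BT}. We find that the class is represented, up to sign, by the global section equal to
\begin{equation}\label{e:collate}
\sum_{j_1,\dots,j_r}a_{j_1\dots j_ri}\;d\eta_{j_1}\wedge\dots\wedge d\eta_{j_r}\quad\text{on }U_i\;.
\end{equation}
Put $\sigma_0=0$ and $\sigma_j=\eta_1+\dots+\eta_j$, regarded as maps to $\R/\Z$. The formal difference $e_j=[\sigma_j]-[\sigma_{j-1}]$ vanishes off $\supp\eta_j$, and
$$\sum_je_j=[1]-[0]=0\;.$$
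Extend the cartesian product of maps multilinearly, and define
$$s=\sum_{j_1,\dots,j_r}a_{j_1\dots j_ri}\;e_{j_1}\times\dots\times e_{j_r}\quad\text{on }U_i\;.$$
Near a point $x$, only the indices with $x\in\supp\eta_j$ are used, so all the coefficients are defined. By the cocycle condition, $a_{j_1\dots j_ri}-a_{j_1\dots j_ri'}$ is a sum of terms each of which is independent of one index $j_m$. Summing over that index gives zero. So $s$ is globally defined. Its support is contained in that of $a$, and $s^*\theta$ is \eqref{e:collate}. Replace $s$ by $-s$ if necessary.
\end{proof}

\subsection{Transversality in all the leaves}

Fix a family of pairs $(S,K)$, where $S$ is a sheet and $K\subset S$ is compact, such that the sets $K$ form a locally finite family. Call $s$ \emph{regular at $x$} if
$$dg:T_x(\calF|_S)\to\R^r$$
is onto whenever $x\in K$ and $g$ is a branch of $s$ at $x$ with $g(x)=0$. We use two properties of this notion.
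\begin{enumerate}
\item[(a)] Regularity at $x$ is preserved by sums and by multiplication by basic functions, since these operations create no new branches.
\item[(b)] Regularity is open in $x$. On a compact set, it persists when a $C^1$-small map $M\to\R^r$ is added to all the branches.
\end{enumerate}
For (b), present $s$ near $x$ by its branches at $x$, in a neighborhood that meets only the sets $K$ containing $x$. This leaves finitely many $C^1$-open conditions.

\begin{lem}\label{lem:transv}
For every multivalued map $s$ there is an everywhere regular one, $s'$, such that $s'^*\theta-s^*\theta=du$ for some $u$, and both $s'$ and $u$ are supported in $\supp s$.
\end{lem}

\begin{proof}
Take a locally finite sequence of charts $V_\nu$, and compact sets $A_\nu\subset V_\nu$ covering $M$. Suppose that $s$ is regular on $A_1\cup\dots\cup A_{\nu-1}$. We modify it inside $V_\nu$ to make it regular on $A_\nu$ too.

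Choose $\psi\in C_c^\infty(V_\nu)$ equal to $1$ near $A_\nu$. For $c\in\R^r$, let $s_c$ be obtained by replacing each branch $g$ with $g-\psi c$. Since $(g-\psi c)^*\theta=g^*\theta-d\psi\wedge g^*i_c\theta$, we have
\begin{equation}\label{e:exact}
s_c^*\theta-s^*\theta=-d(\psi\,s^*i_c\theta)\;.
\end{equation}
Fix $t$. Along the compact set $A_\nu\cap P_t$, only finitely many maps $g$ and sheets $S$ occur. Apply Sard's theorem to the restrictions of these maps to the manifolds $S\cap P_t$. It gives arbitrarily small $c$ such that $s_c$ is regular on $A_\nu\cap P_t$. By (b), if $c$ is small enough, then $s_c$ is regular on $A_1\cup\dots\cup A_{\nu-1}$, and also on $A_\nu\cap P_{t'}$ for $t'$ near $t$.

Hence there are finitely many such vectors $c_l$, and functions $b_l\in C_c^\infty(\R^q)$, such that $\sum b_l(t)=1$ near $A_\nu$ and $s_{c_l}$ is regular at the points of $A_\nu$ with $t\in\supp b_l$. Set
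$$s'=s+\sum_lb_l(t)\,(s_{c_l}-s)\;.$$
The functions $b_l(t)$ are defined only on $V_\nu$, but $s_{c_l}-s$ is supported in $\supp\psi$. So $s'$ is a multivalued map on $M$. By (a), it is regular on $A_1\cup\dots\cup A_{\nu-1}$. It is regular on $A_\nu$ as well, since there it equals $\sum b_ls_{c_l}$. As the $b_l$ are basic, \eqref{e:exact} shows that $s'^*\theta-s^*\theta$ has a primitive supported in $V_\nu\cap\supp s$.

Perform these modifications successively. Only finitely many of them affect a given compact set, so they yield the required $s'$ and $u$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:real}}

In (i), take $\calA=\calB$ and $r=k$; we are given a class in $H^r_c(M;\calA)$. In (ii), take $\calA=\calB'$ and $r=p-k$. By the Hahn--Banach theorem, the given functional extends from the closed forms to an element of $\calD^r(M)$. This element is closed, and its values on closed forms depend only on its class in $H^r(M;\calA)$. So in both cases it is enough to realize a class with coefficients in $\calA$. If $r=0$, the class is a section of $\calA$. This is a branched subfoliation with the single sheet $M$, and transversality is automatic.

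Let $r\ge1$. Choose a locally finite family of compact sets $Q$ whose interiors cover $M$, such that the given branched subfoliations have presentations on a neighborhood of each $Q$. Consider the pairs $(S,S\cap Q)$, where $S$ is a sheet of the presentations chosen near $Q$, together with the pairs $(M,Q)$. By Lemmas~\ref{lem:multi} and~\ref{lem:transv}, the class is represented by $s^*\theta$ with $s$ regular for this family, and compactly supported in case (i).

Present $s$ near each point by its branches $g_l$ at that point. Regularity for the pairs $(M,Q)$ says that the $g_l$ are leafwise submersions along their zero sets. So these zero sets are sheets, oriented by the $g_l$, and
$$s^*\delta=\sum a_l\,g_l^*\delta$$
is a well defined branched subfoliation of dimension $p-r$. Regularity for the other pairs makes it transverse to the given ones.

Finally, the Green operator of $\T^r$ provides a current $\lambda$, smooth away from $0$, with $d\lambda=\delta-\theta$. Each $g_l^*\lambda$ is a section of $\calE^{r-1}$. Indeed, it is smooth off $g_l^{-1}(0)$, and near that set the components of $g_l$ can be taken as leafwise coordinates. Thus $s^*\lambda$ is defined, it is supported in $\supp s$, and $s^*\delta-s^*\theta=d\,s^*\lambda$. This proves (i) and (ii). The last assertion follows from (ii) and Proposition~\ref{prop:pairing}. \qed

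\section{Case of transversely projective foliations}\label{sec:proj}

This section contains the proof of Theorem~\ref{thm:proj}. We take $q=1$ until Section~\ref{ss:higher}.

\subsection{An action on the circle}

Let
$$\G=\langle\,a,x_1,\dots,x_5\mid x_i^2=1\,,\ a^2x_1\cdots x_5=1\,\rangle\;.$$
This is the group of the projective plane with five cone points of order two, which is a hyperbolic orbifold. So there is a faithful, discrete and cocompact representation $\rho_0:\G\to PGL_2(\R)=\operatorname{Isom}(\HH^2)$. It sends the $x_i$ to half-turns and $a$ to a glide reflection, and the non-trivial point stabilizers are conjugate to the groups $\langle x_i\rangle$. The orientation preserving subgroup $\G^+$ is generated by the involutions $x_i$ and $ax_ia^{-1}$. Put $c=x_1x_2x_3$ and $h=x_1x_2$.

\begin{lem}\label{lem:rho}
There is a faithful representation $\rho:\G\to PGL_2(\R)$ such that the $\rho(x_i)$ are half-turns, $\rho(a)$ reverses the orientation, and $\rho(c)$ is elliptic with Diophantine rotation number.
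\end{lem}

\begin{proof}
Let $Q$ be the smooth irreducible quadric of complex $2\times2$ matrices with trace $0$ and determinant $1$. Its real points represent the half-turns. Given $(X_1,\dots,X_5)\in Q^5$, put $Y=(X_1\cdots X_5)^{-1}$ and $A=Y-I$. Then
$$A^2=(\tr Y-2)\,Y\;,\qquad\det A=2-\tr Y\;.$$
So, if $\tr Y\ne2$, the assignment $x_i\mapsto X_i$, $a\mapsto A$ defines a representation in $PGL_2(\mathbb C)$. At real points with $\tr Y>2$, $A$ is the unique glide reflection with square $Y$. Hence $\rho_0$ belongs to this family, for suitable signs of the $X_i$. It follows that each $\gamma\ne1$ is killed only on a proper subvariety. Every non-empty open set of real points is Zariski dense in $Q^5$, so almost every real point with $\tr Y>2$ gives a faithful representation.

The open set of real points with $\tr Y>2$ and $|\tr X_1X_2X_3|<2$ is non-empty. Indeed, if $X_1=X_2$, the second trace vanishes, while $\tr Y=-\tr X_3X_4X_5$ takes arbitrarily large values. The polynomial $\tr X_1X_2X_3$ is not constant, so it is a submersion almost everywhere. Hence $\rho(c)$ is Diophantine at almost every point of this open set.
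\end{proof}

Let $\G$ act on $S^1=\partial\HH^2$ by $\rho$, and let $\mu$ be the smooth probability measure invariant by $c$. The element $h$ is hyperbolic, being a product of two distinct half-turns. By Fourier series, every $c$-invariant distribution is a multiple of $\mu$. Since $h$ does not preserve $\mu$,
\begin{equation}\label{e:nodist}
\text{the only $\G^+$-invariant distribution on $S^1$ is zero.}
\end{equation}

Let $N=\T^{k-1}\times S^{p-k-1}$. Make $\G^+$ act trivially on $N$, and $a$ by a reflection of the sphere. Let $\G$ act on
$$\widetilde M=\HH^2\times S^1\times N$$
using $\rho_0$, $\rho$ and this action. The action is proper and cocompact. It is free, because half-turns have no fixed points on $S^1$. It preserves the slices $\HH^2\times\{t\}\times N$ as an oriented family. So it defines an oriented analytic foliation $\calF$, of dimension $p$ and codimension one, on the closed manifold $M=\widetilde M/\G$. The leaves are dense because $c$ acts as an irrational rotation. There is a double cover
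$$M^+=\widetilde M/\G^+=M_0\times N\;,\qquad M_0=(\HH^2\times S^1)/\G^+\;.$$

\begin{lem}\label{lem:zero}
The restriction map $H^k(M;\R)\to\calH^k(\calF)$ is zero.
\end{lem}

\begin{proof}
We first show that $M_0$ is a rational homology sphere. Its fundamental group has index two in the group of all lifts to $\R$ of the elements of $\rho(\G)$. Let $e$ be the unit translation. We can choose lifts so that
$$\tilde x_i^2=e\;,\qquad\tilde ae\tilde a^{-1}=e^{-1}\;,\qquad\tilde a^2\tilde x_1\cdots\tilde x_5=e^b\quad(b\in\Z)\;.$$
Given a homomorphism $\chi:\pi_1(M_0)\to\R$, put $\chi'(\gamma)=\chi(\gamma)-\chi(\tilde a\gamma\tilde a^{-1})$. Then $\chi'(\tilde a^2)=0$, and the last relation gives $\frac52\chi'(e)=b\,\chi'(e)$. So $2\chi(e)=\chi'(e)=0$. Thus $\chi$ factors through $\G^+$, which is generated by involutions, and $\chi=0$. The claim follows because $M_0$ is a closed oriented $3$-manifold.

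Hence $H^k(M^+)=H^k(N)\oplus\big(H^3(M_0)\otimes H^{k-3}(N)\big)$, and $H^k(M)$ is the part invariant by the deck involution. The second summand is represented by forms that vanish on the leaves. The invariant part of the first one is $H^k(\T^{k-1})=0$.
\end{proof}

\subsection{Infinitely many classes}

Let $\varphi\in C^\infty(S^1)$ satisfy
\begin{equation}\label{e:phi}
x_1\varphi=-\varphi\;,\qquad\int\varphi\,d\mu=0\;.
\end{equation}
By the Diophantine condition, $\varphi=c\psi-\psi$ for some smooth $\psi$. Define
$$u(x_1)=\varphi\;,\quad u(x_2)=u(x_3)=0\;,\quad u(\gamma)=\gamma\psi-\psi\ \text{ for }\gamma=a,x_4,x_5\;,$$
and extend by the rule $u(\gamma\gamma')=u(\gamma)+\gamma u(\gamma')$. The relations $x_i^2=1$ are respected. So is $a^2cx_4x_5=1$, because $u(c)=\varphi=c\psi-\psi$. We get a cocycle $u:\G\to C^\infty(S^1)$ with $u(h)=\varphi$.

Choose $\beta\in C_c^\infty(\HH^2)$ with $\sum_\gamma\gamma\beta=1$. The function $F=-\sum_\gamma(\gamma\beta)\,u(\gamma)$ on $\HH^2\times S^1$ satisfies $\gamma F-F=u(\gamma)$. So the product of its leafwise differential with the normalized volume form of $\T^{k-1}$ descends to a closed form $\alpha_\varphi\in\Omega^k(\calF)$.

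Fix $o\in\HH^2$ and a point $*$ of the sphere. An $h$-invariant distribution $D$ on $S^1$ gives the continuous functional
$$\ell_D(\alpha)=D\Big(t\mapsto\int_{[\rho_0(h)^{-1}o,\,o]\times\{t\}\times\T^{k-1}\times\{*\}}\alpha\Big)\;.$$
By Stokes' theorem and the invariance of $D$, it vanishes on exact forms, and $\ell_D(\alpha_\varphi)=-D(\varphi)$.

Let $J$ be one of the two open arcs bounded by the fixed points of $h$. Take $y_0,y_1,\ldots\in J$ in distinct $h$-orbits. The formula
$$D_i(\varphi)=\sum_{n\in\Z}\big(\varphi(h^ny_i)-\varphi(h^ny_0)\big)\qquad(i\ge1)$$
defines $h$-invariant distributions, since the distance between $h^ny_i$ and $h^ny_0$ decays exponentially as $n\to\pm\infty$. They are linearly independent on $C_c^\infty(J)$. The involution $x_1$ conjugates $h$ to $h^{-1}$, and so exchanges the two arcs. Therefore $D_i(\varphi_0-x_1\varphi_0)=D_i(\varphi_0)$ for $\varphi_0\in C_c^\infty(J)$. Thus the $D_i$ are independent on the functions satisfying the first condition of \eqref{e:phi}. The second condition lowers the rank of the pairing by at most one. Hence $\dim\calH^k(\calF)=\infty$.

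\subsection{The classes of unbranched subfoliations}

\begin{prop}\label{prop:image}
In every degree $r$, the reduced class of an unbranched $Z=\iota_*f$ of dimension $p-r$ lies in the image of $H^r(M;\R)\to\calH^r(\calF)$.
\end{prop}

\begin{proof}
Pulling back to $M^+$ and pushing forward again, we may replace $M$ by $M^+$. Then $\calF_1=\iota^*\calF$ is a transversely oriented foliation of codimension one on $M_1$, with analytic holonomy. Let $C\subset M_1$ be the union of its compact leaves with trivial holonomy. By Reeb stability, each of them has a neighborhood foliated as a product $K\times I$. So $C$ is open.

The set $C\cap\supp f$ is closed. To see this, recall a theorem of Haefliger \cite[\S3.2]{H62}: for a transversely oriented foliation of codimension one on a manifold with finitely generated first homology, the union of the closed leaves is closed. Apply it to the interior of a compact neighborhood of $\supp f$ with smooth boundary. It shows that a limit of leaves in $C\cap\supp f$ is a compact leaf. The holonomy of this leaf is trivial. Otherwise, some holonomy germ would have an isolated fixed point, by analyticity, and all nearby leaves would be non-compact.

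The non-zero regular level sets of $f$ are contained in $C$. By Sard's theorem, their closure contains $\supp df$. So $\supp df\subset C$, and $\supp f\setminus C$ is compact and open. It is thus a finite union of closed components of $M_1$ on which $f$ is constant. A basic partition of unity on $C$ now reduces the proof to two cases.

\emph{Case 1: $M_1$ is closed and $f=1$.} Apply the regularization \eqref{e:reg} to the ordinary current of the cooriented immersion $\iota$. The local formula for \eqref{e:reg} shows that the result is a smooth closed $r$-form on $M^+$ whose restriction to the leaves is $Z_\epsilon$.

\emph{Case 2: $M_1=K\times I$.} We show that the reduced class is zero. An element in the image of $\pi_1(K)\to\G^+$ fixes an interval of $S^1$ pointwise, because $\iota$ is transverse to $\calF$ and $K\times I$ is foliated as a product. It is trivial since $\rho$ is faithful. So $\iota$ lifts through the covering $\pi:\widetilde M\to M^+$, and $[Z]$ is the push-forward of a compactly supported leafwise class of $\widetilde M$. These classes form the space
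$$C^\infty(S^1)\otimes H_c^r(\HH^2\times N)\;,$$
by fiber integration over $\HH^2$ and Hodge theory on $N$, with $t$ as a parameter. The group $\G^+$ acts trivially on the second factor. Hence, for $\nu\in H_c^r(\HH^2\times N)$ and any continuous functional $\ell$ on the reduced cohomology, $\varphi\mapsto\ell(\pi_*(\varphi\otimes\nu))$ is a $\G^+$-invariant distribution on $S^1$. It vanishes by \eqref{e:nodist}. So $\ell([Z])=0$ for all $\ell$.
\end{proof}

By Lemma~\ref{lem:zero}, every unbranched $Z$ has zero class in $\calH^k(\calF)$. In any degree $r$, matrices of intersection numbers with unbranched $Z$ have rank at most $\dim H^r(M;\R)$. This proves Theorem~\ref{thm:proj} for $q=1$.

\subsection{Higher codimension}\label{ss:higher}

Foliate $M\times\T^{q-1}$ by the manifolds $L\times\{y\}$, where $L$ is a leaf of $\calF$. Pull-back and restriction to a slice show that the reduced cohomology is still of infinite dimension in degree $k$.

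Let $Z=\iota_*f$ be unbranched. By transversality, the second component of $\iota$ is a submersion. So $Z$ restricts to an unbranched subfoliation $Z_y$ of each slice $M\times\{y\}$. A smooth representative $\alpha$ of $[Z]$ restricts to a representative $\alpha_y$ of $[Z_y]$. Hence all the $\alpha_y$ lie in the closure of $d\Omega^{k-1}(\calF)$, and so do the Fourier coefficients of $y\mapsto\alpha_y$. The Fourier series converges in the $C^\infty$ topology, so $\alpha$ is a limit of exact forms. The proof of Theorem~\ref{thm:proj} is complete. \qed

\section{Case of Lie foliations with structural Lie algebra $\mathfrak{su}(2)$}\label{sec:Lie}

We now prove Theorem~\ref{thm:Lie}. Let $G=SU(2)$, with Lie algebra $\g$, and let $z=-I$. The proof rests on the fact that every non-trivial one-parameter subgroup of $G$ contains $z$.

Fix a closed oriented hyperbolic surface $\Sigma=\G\backslash\HH^2$ such that $\G$ embeds in $G$ as a dense subgroup; these exist by \cite[Theorem~1.5]{BGSS}. For a closed connected oriented manifold $N$ of dimension $p-2$, let
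$$\widehat M=\G\backslash(\HH^2\times G)\times N\;,$$
with the foliation induced by the slices $\HH^2\times\{g\}\times N$. Let $M$ be either $\widehat M$, or its quotient by $(z,\tau)$ for an orientation preserving involution $\tau$ of $N$. In both cases we get an oriented Lie $\g$-foliation $\calF$, preserved by the right action of $G$. Its leaves are dense, and they are copies of $\HH^2\times N$ because $\G$ is torsion free.

\subsection{Unbranched subfoliations annihilate odd classes}

\begin{prop}\label{prop:odd}
Let $\alpha\in\Omega^k(\calF)$ be closed, exact on each leaf, and such that $z^*\alpha=-\alpha$. Then $W(\alpha)=0$ for every unbranched $W=\iota_*D$.
\end{prop}

\begin{proof}
\emph{Step 1: reduction to smooth coefficients.} The action of $G$ identifies the normal bundle of $\calF$ with $M\times\g$, compatibly with the holonomy. The normal space of $\calF_2$ at $x$ is thus identified with a subspace $\mathfrak n_x\subset\g$, which is constant along the leaves. Foliate
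$$\{(x,w)\in M_2\times\g\mid w\perp\mathfrak n_x\}$$
by the manifolds $L\times\{w\}$, and define $\jmath(x,w)=\iota(x)\exp w$. This foliated map is an isomorphism on the normal bundles over an open saturated neighborhood $E$ of the zero section. Let $\calG$ be the foliation of $E$. We regard $D$ as an invariant transverse distribution of $\calG$. Its support is compact, since $M$ is.

Through $\jmath$, the foliation $\calG$ is defined by local submersions to $G$ that differ by translations preserving the left invariant vector fields. So it has a transverse Haar measure $\mu$. There are also vector fields $X_v$ on $E$, linear in $v\in\g$, that project to the left invariant fields $v$. Their local flows preserve $\calG$ and act transversally by right translations. Let $\phi_v$ be the time one map of $X_v$, and average $(\phi_v)_*D$ against a smooth approximate identity in $v$. In transverse coordinates this is a convolution on $G$. The result is $f\mu$, with $f$ in the algebra $\calR$ of compactly supported basic functions of $\calG$, and it converges to $D$. So it is enough to prove that
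\begin{equation}\label{e:odd}
(f\mu)(\jmath^*\alpha)=0\quad\text{for all }f\in\calR\;.
\end{equation}

\emph{Step 2: a local fibration.} This is a local form of Molino's argument for transversely parallelizable foliations \cite{Mo}. Let $U$ be the open set where some element of $\calR$ is non-zero. It contains the support of each $f\in\calR$, because $f\circ\phi_v\in\calR$ for small $v$. The fields $fX_v$, $f\in\calR$, together with the compactly supported leafwise fields, span $TE$ on $U$. Their flows are complete and preserve $\calR$. Hence the dimension $r$ of $\{df(x)\mid f\in\calR\}$ is locally constant on $U$.

Given $x\in U$, choose $\Phi=(f_1,\dots,f_r)\in\calR^r$ of rank $r$ at $x$. Let $F$ be the component containing $x$ of the set where all the elements of $\calR$ take the same values as at $x$. It is compact and contained in $U$. Since $X_vf_j\in\calR$, the map $\Phi$ has rank $r$ along $F$. By the constancy of $r$, the set $F$ is a connected component of a fiber of $\Phi$, and is open in that fiber. So $F$ has a saturated neighborhood $O\cong F\times B$, with $B$ a ball in $\R^r$, on which $\Phi$ is the projection and every element of $\calR$ is a function of $\Phi$. The functions $\chi\circ\Phi$, $\chi\in C_c^\infty(B)$, extended by zero, belong to $\calR$. Using them to form a partition of unity, we may assume in \eqref{e:odd} that $f$ is supported in $O$.

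\emph{Step 3: conclusion.} If $r=3$, the fibers of $\Phi$ are compact leaves of $\calG$. The integral of $\jmath^*\alpha$ over each of them vanishes, as $\alpha$ is exact on the leaves of $\calF$. This gives \eqref{e:odd}.

If $r<3$, the solutions $v\in\g$ of $X_vf_1=\dots=X_vf_r=0$ form a vector bundle of positive rank over $B$. Choose a nowhere zero section $v$, and rescale it so that $\exp v=z$ everywhere. The field $X_{v\circ\Phi}$ on $O$ is tangent to the compact fibers of $\Phi$, and its coefficients are basic. So it has a complete flow $\psi_t$, which preserves $\calG$, $\Phi$ and $f$. In transverse coordinates, $\psi_t$ multiplies on the right by $\exp(t\,v\circ\Phi)$. In particular $\psi_1$ multiplies by $z$, and therefore preserves $f\mu$. Moreover
$$H_t(y)=\jmath(\psi_t(y))\,\exp\big(-t\,v(\Phi(y))\big)$$
sends $L\times[0,1]$ into one leaf of $\calF$, for each leaf $L\subset O$. We have $H_0=\jmath$ and $H_1=z\circ\jmath\circ\psi_1$. By the homotopy formula,
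$$(f\mu)(\jmath^*\alpha)=(f\mu)(\psi_1^*\jmath^*z^*\alpha)=-(f\mu)(\jmath^*\alpha)\;,$$
and \eqref{e:odd} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Lie}}

We use complex coefficients. By the Peter--Weyl theorem, each leafwise form on $\widehat M$ is the $C^\infty$-convergent sum of its isotypic components under $G$. The projections onto these components are continuous and commute with $d$. The component of an irreducible representation $V$ consists of $\dim V$ copies of the de~Rham complex of $\Sigma\times N$ with coefficients in the flat bundle defined by $V$. Its exact forms are a closed subspace, so its cohomology injects into the reduced leafwise cohomology.

Suppose $V$ is non-trivial. The density of $\G$ gives $H^0(\Sigma;V)=H^2(\Sigma;V)=0$, and then $\dim H^1(\Sigma;V)=-\chi(\Sigma)\dim V>0$. So the $V$-component of the cohomology of degree $k$ consists of $\dim V$ copies of
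\begin{equation}\label{e:V}
H^1(\Sigma;V)\otimes H^{k-1}(N)\;.
\end{equation}
The forms representing these classes are exact on the leaves, because $H^1(\HH^2)=0$. The element $z$ acts on them by $(-1)^{\dim V-1}$. By Proposition~\ref{prop:odd}, the classes with $\dim V$ even are annihilated by every unbranched $W$.

For (i), take $M=\widehat M$ and $N=\T^{p-2}$. Then \eqref{e:V} is non-zero for each of the infinitely many $V$ of even dimension.

For (ii), take $N=S^{k-1}\times S^{p-k-1}$, let $\tau$ act by a reflection on each factor, and let $M=\widehat M/(z,\tau)$. Since $2\le k\le p-2$, the involution $\tau$ acts by $-1$ on $H^{k-1}(N)\ne0$. So $(z,\tau)$ acts on \eqref{e:V} by $(-1)^{\dim V}$. Hence the non-trivial $V$ that contribute to $\calH^k(\calF)$ are exactly those of even dimension, and $\dim\calH^k(\calF)=\infty$. By continuity, every unbranched $W$ vanishes on the kernel of the projection onto the $G$-invariant classes. This kernel has codimension at most $\dim H^k(\Sigma\times N)$. \qed

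\end{document}
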